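\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}

\newcommand{\ov}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
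\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sM}{\mathscr M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fS}{\mathfrak S}
\newcommand{\RR}{\mathbf R}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\LG}{{}^LG}
\newcommand{\plec}{\mathrm{plec}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Plectic Weil and Galois groups over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

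\begin{document}

\begin{abstract}
Let $F/Q$ be any finite separable extension of global function fields, and let $G$ be a Weil restriction from $F$. For arbitrary cocharacters, we lift the compactly supported intersection cohomology complex of the moduli space of $G$-shtukas to the plectic reflex Weil group. The lift is integral, and it is Hecke equivariant on the level of complexes. We determine exactly when it extends to the plectic reflex Galois group, which is the group in the conjecture of Nekov\'a\v r--Scholl. It always extends when $G$ is anisotropic modulo its center. Finally, we give a moduli surface of shtukas for which the Galois action on integral cohomology has no Hecke-equivariant extension to the plectic Galois group.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
When the group of a Shimura datum is a Weil restriction, Nekov\'a\v r--Scholl expect the Galois action on cohomology to extend to a much larger group, the \emph{plectic reflex Galois group}. Their \emph{plectic conjecture} \cite[Conjecture 6.1]{NS16} asks for this on the level of complexes. Li-Huerta \cite{LH21} proved a version for moduli spaces of shtukas, under several hypotheses and with Weil groups in place of Galois groups. We remove these hypotheses, and we determine when one can return to Galois groups.

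We first fix notation. Let $Q$ be a global function field with constant field $k=\bF_q$, absolute Galois group $\Ga_Q$ and Weil group $W_Q$. Let $F/Q$ be a finite separable extension, let $H$ be a connected reductive group over $F$, and put $G=\mathrm R_{F/Q}H$. Let $I$ be a nonempty finite set, and let $\mu=(\mu_i)_{i\in I}$ be conjugacy classes of cocharacters of $G_{\ov Q}$, with reflex fields $E_i$. Each $\mu_i$ has components $\mu_{i,\iota}$ indexed by $\iota\in\Sigma=\Hom_Q(F,\ov Q)$. The plectic Galois group $\Ga^\plec=\Aut_F(F\otimes_Q\ov Q)$ contains $\Ga_Q$ and acts on such conjugacy classes. Write $\Ga^{[\mu]}\subseteq(\Ga^\plec)^I$ for the stabilizer of $\mu$. It has a dense Weil subgroup $W^{[\mu]}$ (see \ref{ss:plecticgroups}), and
\[
W_E:=\prod_{i\in I}W_{E_i}\subseteq W^{[\mu]}\subseteq\Ga^{[\mu]}.
\]

Let $\ell\nmid q$ be a prime. Our coefficient ring $\La$ is a finite extension $L$ of $\bQ_\ell$, its ring of integers $\cO$, or its residue field. Call a compact open subgroup $K\subseteq G(\bA)$ \emph{neat} if its image in some $G(Q_v)$ has pro-order prime to $\ell$. Let $\Xi$ be either trivial or a cocompact central lattice as in \ref{ss:setup}. Write $\Sht_{\mu,K}$ for the moduli space of $G$-shtukas of level $K$ with generic legs bounded by $\mu$, modulo $\Xi$. Its compactly supported intersection cohomology is an object $\RR_{\mu,K}$ of $D^b(W_E,\La)$. For one leg the action is the usual Galois action, and for several legs it is built from partial Frobenii. With compact supports as in \cite{LH21}, the direct transcription of the plectic conjecture is the following.

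\begin{conj*}
The complexes $\RR_{\mu,K}$ lift to $D^b(\Ga^{[\mu]},\La)$, compatibly with Hecke operators.
\end{conj*}

Li-Huerta \cite[Theorem A]{LH21} lifts $\RR_{\mu,K}$ to $W^{[\mu]}$ when the coefficients are $\ov\bQ_\ell$, the constant field of $F$ is $k$, and the $\mu_i$ are defined over $Q$. For other $\mu$ he treats a union of plectic translates. He proves Hecke compatibility on cohomology groups, and he leaves extensions that enlarge the constant field open. At general level his argument uses an announced derived form of Drinfeld's lemma; for such a lemma, see Hemo--Richarz--Scholbach \cite[\S6.2]{HRS}. Our first result has no hypothesis on $F$, $H$ or $\mu$.

\begin{thmA}
The tower $(\RR_{\mu,K})_K$, where $K$ is neat, lifts canonically from a smooth $G(\bA)$-object of $D^b(W_E,\La)$ to a smooth $G(\bA)$-object of $D^b(W^{[\mu]},\La)$.
\end{thmA}

In particular, the Hecke algebra acts on the lifted complex itself. Extension of scalars gives coefficients such as $\bZ/\ell^n$ and $\ov\bQ_\ell$. Frobenius elements act through partial Frobenii and permutations of legs, also at places that do not split in $F$ (Proposition \ref{ss:frobenius}).

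Next, we decide when the Weil group can be completed. We impose the usual condition for shtukas to exist, namely that $\sum_i\mu_i$ vanishes in $\pi_1(G)_{\Ga_Q}$.

\begin{thmB}
Assume this condition, let $\Xi$ be cocompact, and let $\La$ be $L$ or $\cO$. The following are equivalent.
\begin{enumerate}[a)]
\item The object of Theorem A lifts to a smooth $G(\bA)$-object of $D^b(\Ga^{[\mu]},\La)$.
\item For some neat $K$, every element of $W^{[\mu]}$ acts locally finitely on the cohomology of $\RR_{\mu,K}$.
\item For every isotropic $F$-simple factor of $H^\ad$, at most one of the $\mu_{i,\iota}$ projects nontrivially to that factor.
\end{enumerate}
The lift in a) is then unique. If $H^\ad$ is anisotropic, then $\Sht_{\mu,K}$ is quasicompact, so the lift has finitely generated cohomology.
\end{thmB}

Thus the conjecture holds whenever $H$ is anisotropic modulo its center, even if $\Sht_{\mu,K}$ is not proper. When c) fails, one could still hope for some other action of $\Ga^{[\mu]}$. In general there is none.

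\begin{thmC}
Assume that $\ell\nmid q(q^4-1)$. There is a quadratic extension $F/Q$ of function fields with constant field $k$ that has the following property. Take $H=\mathrm{PGL}_2$ with everywhere hyperspecial level $K$, and take one leg with both $\mu_\iota$ minuscule and nontrivial, so that $\Ga^{[\mu]}=\Ga^\plec$. Then the action of $\Ga_Q$ on $H^2_c(\Sht_{\mu,K,\ov Q},\bZ_\ell)$ does not extend to any action of the abstract group $\Ga^\plec$ that commutes with the Hecke algebra.
\end{thmC}

So the conjecture is false for integral coefficients, and Theorem A is a form of it that holds in general.

Here is the idea of the proofs. In \cite{LH21}, $G$-shtukas are compared with $H$-shtukas on the curve of $F$, which causes the hypothesis on constant fields. We stay on the curve of $Q$. The plectic group is an open subgroup of $\Ga_Q\wr\fS_\Sigma$, and each $\mu_{i,\iota}$ is itself a cocharacter of $G$. Hence $\Sht_{\mu,K}$ is the fiber over a diagonal of a space of $G$-shtukas with legs indexed by $I\times\Sigma$. To make partial Frobenii and permutations act coherently, we index the iterated versions of this space by the facets of an affine Coxeter complex, which is contractible.

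For Theorem B, reduction theory and a Hasse principle show that shtukas for anisotropic groups are bounded. Conversely, we use excursion operators to transport families of Eisenstein series into cohomology, where they give too many eigenvalues of a partial Frobenius. For Theorem C, we find two cusp forms that are congruent to different members of one Eisenstein family. An action of a profinite group is constant along this family, and it cannot match both cusp forms.

\begin{rems*}\hfill
\begin{enumerate}[(1)]
\item By Theorem B, the Weil action is usually not a union of finite-dimensional representations. So $D^b(W,\La)$ must be larger than the ind-completion in the conventions of \cite{LH21}.
\item The proof of Theorem C uses congruences. With rational coefficients, we do not rule out Galois actions that are unrelated to partial Frobenii. We make no claim about number fields.
\end{enumerate}
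\end{rems*}

The strategy of splitting a leg and applying Drinfeld's lemma is that of \cite{LH21}, which also reports related ideas of Tamiozzo and X.~Zhu. Plectic reflex groups over local fields are treated in \cite{LH22}. Theorem \ref{ss:constant} is due to Xue \cite{Xue20b} for $\La=L$; see \cite{Xue20c,EX24} for other coefficients. We prove it for all $G$ and $\La$ by her method. Our indexing by facets is in the spirit of the trace formalism of \cite{GKRV22}. For quasicompactness in the case of division algebras, see \cite{Lau07,CKP25}.

\subsection*{Outline}
In \S\ref{s:shtukas}, we set up the diagram of moduli spaces of shtukas. In \S\ref{s:frob}, we construct the action of a wreath product of Weil groups on its cohomology. We prove Theorem A in \S\ref{s:plectic}, Theorem B in \S\ref{s:galois}, and Theorem C in \S\ref{s:counter}.

\subsection*{Notation}
Write $X$ for the curve of $Q$ and $\bA$ for its adeles. We take $\ov Q$ algebraically closed, with $\ov k\subseteq\ov Q$. An element $w\in W_Q$ acts on $\ov k$ by $a\mapsto a^{q^{\deg w}}$. An element $(w_j;\pi)$ of a wreath product sends a tuple $(a_j)$ to the tuple whose $\pi(j)$-th entry is $w_ja_j$.

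For a $\La$-module $M$, write $\ul M$ for the condensed module given by the colimit of its finitely generated $\cO$-submodules with their $\ell$-adic topologies. For a locally profinite group $W$, let $D^b(W,\La)$ be the $\infty$-category of bounded complexes of condensed $\La[W]$-modules whose cohomology groups have the form $\ul M$. For finite $\La$, this is the bounded derived category of smooth representations. If $W$ is profinite, then every orbit in such an $M$ spans a finitely generated $\cO$-module.

Let $\cK$ be the category of $G(\bA)$-sets $G(\bA)/K$ with $K$ neat. A \emph{smooth $G(\bA)$-object} of an $\infty$-category is a functor $K\mapsto\RR_K$ on $\cK^{\mathrm{op}}$ such that $\RR_K=\RR_{K'}^{h(K/K')}$ for $K'$ normal in $K$. This is the structure formed by the derived invariants of a complex of smooth representations.

\section{Moduli spaces of shtukas}\label{s:shtukas}
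In this section and the next, $G$ is any connected reductive group over $Q$. We describe iterated shtukas as periodic chains of bundles. In this description, convolution maps, partial Frobenii and permutations of legs form a single commutative diagram. We then recall the coefficient sheaves.

\subsection{}\label{ss:setup}
Extend $G$ to a parahoric group scheme over $X$. Choose a finite Galois extension $\wt Q/Q$ that splits $G$, with curve $\wt X$ and Galois group $\Ga$. Let $U\subseteq X$ be a dense affine open whose preimage $\wt U$ is \'etale over $U$ and splits $G$. A \emph{cocompact central lattice} is a subgroup $\Xi$ of the adelic center that the degree map identifies with a finite index subgroup of $\Hom(\Hom_Q(G,\mathbb G_m),\bZ)$.

Let $J$ be a nonempty finite set, and let $\nu=(\nu_j)_{j\in J}$ be conjugacy classes of cocharacters of $G_{\ov Q}$. Write
\[
\Ga_\nu\subseteq\Ga_Q\wr\fS_J\qquad\text{and}\qquad W_\nu\subseteq W_Q\wr\fS_J
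\]
for the stabilizers of $\nu$. They are open subgroups of finite index.

Let $w\in W_Q$ act on $\ov\eta=\operatorname{Spec}\ov Q$ through the $\ov k$-linear map $a\mapsto w^{-1}(a)^{q^{\deg w}}$. Then $W_\nu$ acts on the irreducible scheme $\ov\eta^J$, where the product is over $\ov k$. Put
\[
\Pi=\Gal(\ov Q/\wt Q\ov k)^J,\qquad B=\ov\eta^J/\Pi,\qquad\ov W_\nu=W_\nu/\Pi.
\]
The discrete group $\ov W_\nu$ acts on $B$. Let $C$ be the perfection of the component of $\wt U_{\ov k}$ that receives $\ov\eta$. Then $B$ is the limit of the $C^J$ as $U$ shrinks.

\subsection{}\label{ss:definition}
Let $t\in\bR^J$. A perfect $B$-scheme $S$ comes with points $x_j:S\to C$. For $n\in\bZ$, we call $x_j\circ\Frob_S^n$ a \emph{leg of time} $t_j+n$. Write $D_t\subseteq\bR$ for the set of these times, and write ${}^\tau$ for pullback along $\mathrm{id}_X\times\Frob_S$.

\begin{defn*}
The $S$-points of $\Sht^t_{\nu,\infty}$ are the following mutually compatible data:
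\begin{enumerate}[i)]
\item for each component $a$ of $\bR\smallsetminus D_t$, a $G$-bundle $\cG_a$ on $X\times_kS$, trivialized along $N\times_k S$ for all finite $N\subseteq X$,
\item for each $c\in D_t$, a modification from the bundle before $c$ to the bundle after $c$ at the legs of time $c$, bounded by the corresponding $\nu_j$ in the sense of \cite[D\'efinition 1.12]{Laf18},
\item isomorphisms $\cG_{a+1}\cong{}^\tau\cG_a$.
\end{enumerate}
The group $G(\bA)$ acts as in \cite[\S3]{LH21}. Put $\Sht^t_{\nu,K}=\Sht^t_{\nu,\infty}/K\Xi$, with structure map $\fp$ to $B$.
\end{defn*}

Since $S$ is perfect, a chain is determined by its restriction to a generic interval of length one. The times in this interval give an ordered partition of $J$. So, up to Frobenius twists of the legs, $\Sht^t_{\nu,K}$ is the perfection of the usual space of iterated shtukas for this partition. The latter is a separated Deligne--Mumford stack locally of finite type \cite{AH13}, and it is \'etale locally isomorphic to an iterated Schubert variety \cite[Proposition 2.11 and \S12]{Laf18}. Its stabilizers embed in the image of $K$ in $G(Q_v)$ for every $v$, so they have order prime to $\ell$ when $K$ is neat. For fixed $K$ and small $U$, these stacks extend over $C^J$.

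\subsection{}\label{ss:diagram}
The stack $\Sht^t_{\nu,K}$ depends only on the relative order of the times, that is, on the facet of $t$ for the hyperplanes $t_j-t_{j'}\in\bZ$. Let $\cP$ be the poset of facets. Its nerve is a triangulation of $\bR^J/\bR$, so it is contractible. We have three kinds of morphisms.
\begin{enumerate}[i)]
\item If $t'$ lies in the closure of the facet of $t$, then forgetting bundles gives a representable proper \emph{convolution map} $\Sht^t_{\nu,K}\to\Sht^{t'}_{\nu,K}$. It is an isomorphism over the dense open where the merged legs are distinct.
\item Morphisms in $\cK$ give finite \'etale maps.
\item Let $w=(w_j;\pi)\in W_\nu$, and put $(wt)_{\pi(j)}=t_j+\deg w_j$. Replacing $(t,x)$ by $(wt,wx)$ only relabels the legs: their times, their images in $X$ and their bounds are unchanged. Keeping the chain therefore gives an isomorphism $\Sht^t_{\nu,K}\to\Sht^{wt}_{\nu,K}$ over $w:B\to B$.
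\end{enumerate}
Together they form a $\ov W_\nu$-equivariant diagram of stacks over $B$, indexed by $\cP\times\cK$. In terms of ordered partitions, iii) gives the partial Frobenius morphisms.

\subsection{}\label{ss:satake}
Write $\IC$ for the intersection complex of $\Sht^t_{\nu,K}$, normalized to be $\La$ in degree $0$ on a dense open. For $\La=\cO$, we use the standard perverse $t$-structure.

Let $\wh G$ be the dual group over $\La$. Geometric Satake attaches to a representation $V$ of $\wh G^J$ on a finite free $\La$-module a complex $\sF_V$ on iterated shtukas with legs in $C$. It is functorial in $V$, and it is compatible with pushforward along convolution maps, with partial Frobenii, and with restriction to diagonals (\emph{fusion}). See \cite[Th\'eor\`eme 1.17 and \S\S3, 4, 12]{Laf18}, and see \cite[\S\S1, 7]{Xue20c} and \cite[\S2.1]{EX24} for general $\La$.

Let $V_{\nu_j}$ be the simple module of highest weight $\nu_j$ if $\La$ is a field, and the Weyl module if $\La=\cO$. For $V=\boxtimes_jV_{\nu_j}$, the complex $\sF_V$ is $\IC$ up to shift and twist. Indeed, this holds where the legs are distinct (for $\La=\cO$ by \cite[\S\S8, 13]{MV07}), and Satake sheaves are intermediate extensions from there. In particular, convolution maps push $\IC$ forward to $\IC$.

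\section{Partial Frobenii and derived categories}\label{s:frob}
We first make the relative cohomology of shtukas equivariant under $\ov W_\nu$. We then show that it becomes constant on $\ov\eta^J$. Since $\ov\eta^J$ is acyclic, this produces a complex of $W_\nu$-modules.

\subsection{}\label{ss:coherent}
Write $\Shv(-)$ for the $\infty$-category of ind-constructible complexes of $\La$-modules. We compute $Rf_!$ as a colimit over quasicompact opens. It is functorial in $f$ and compatible with base change in the $\infty$-categorical sense \cite{LiZ}.

\begin{prop*}
The complex $\sH_{\nu,K}=R\fp_!\IC$ is canonically independent of $t$, and $K\mapsto\sH_{\nu,K}$ is a functor from $\cK^{\mathrm{op}}$ to $\ov W_\nu$-equivariant objects of $\Shv(B)$.
\end{prop*}
\begin{proof}
Consider the $\infty$-category of pairs $(\mathcal X,\sF)$ with $\sF\in\Shv(\mathcal X)$, where a morphism to $(\mathcal X',\sF')$ consists of $f:\mathcal X\to\mathcal X'$ and $\sF'\to Rf_!\sF$. Let $f$ be a transition map in \ref{ss:diagram}. By \ref{ss:satake}, both $\IC$ and $Rf_!\IC$ are intermediate extensions of local systems, with the same shift. So the space of maps $\IC\to Rf_!\IC$ is discrete, and it can be computed on a dense open. There $f$ is finite \'etale, and we take the unit $\La\to f_*\La$. These maps are compatible with composition. By discreteness, they lift the whole equivariant diagram to the $\infty$-category of pairs.

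Pushing forward along $\fp$ gives a $\ov W_\nu$-equivariant functor $(\cP\times\cK)^{\mathrm{op}}\to\Shv(B)$ that inverts the morphisms of $\cP$. Its colimit over $\cP^{\mathrm{op}}$ is equivariant. As $\cP$ is contractible, this colimit agrees with the value at each facet.
\end{proof}

\subsection{}\label{ss:ES}
We need the Eichler--Shimura relation for all $G$ and $\La$. It is due to V.~Lafforgue \cite[\S7]{Laf18}, and we recall a proof without denominators that follows \cite{XZ17,LZ18}.

Fix $K$, a small $U$, and a degree $n$. Write $\sH$ for the sheaf $R^n\fp_!\sF_V$ on $C^J$, where $V=\boxtimes_jV_{\nu_j}$. Let $u=(u_j)\in C^J(\ov k)$. Choose an even $r>0$ such that $C$ and the $u_j$ are defined over $\bF_{q^r}$, and let $\phi_j$ be the $q^r$-Frobenius of the $j$-th factor of $C^J$. The partial Frobenii $F_j:\phi_j^*\sH\cong\sH$ commute with each other. They are defined and natural for all $V$, and the partial Frobenius of a fused leg is the product of those of its constituents.

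\begin{lem*}
A finitely generated commutative $\La$-algebra $\bS$ acts on $\sH$ and commutes with the $F_j$, in such a way that the $F_j^{\pm1}$ are integral over $\bS$ on the stalk $\sH_u$.
\end{lem*}
\begin{proof}
Fix $v\in C(\bF_{q^r})$, along with some spectator legs and their representations. For a representation $V_1$ of $\wh G$, let $\Phi(V_1)$ be the $n$-th cohomology sheaf obtained by adding one leg at $v$ with representation $V_1$.

Let $f:\wh G\to\Hom(V_1,V_2)$ be a morphism that is equivariant for conjugation. We can write
\[
f(g)=(\xi\otimes1)\circ((g,1)\otimes1)\circ x,
\]
where $V_0$ is a representation of $\wh G^2$, and $x:V_1\to V_0\otimes V_2$ and $\xi:V_0\to\La$ are equivariant for the diagonal $\wh G$. Namely, take $V_0\subseteq\La[\wh G]$ and let $\xi$ be evaluation at $1$. By fusion, $\Phi(V_0\otimes V_2)$ comes from three legs at $v$. Put $\Phi(f)=\Phi(\xi\otimes1)\circ F\circ\Phi(x)$, where $F$ is the partial Frobenius of the first of these legs.

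Every pair $(V_0,\xi)$ maps to $\La[\wh G]$ with its evaluation map, so $\Phi(f)$ depends only on $f$. It is linear in $f$. It respects composition, because a composite is represented by the tensor product of the two $V_0$. For the tautological $f(g)=g|_{V_1}$, take $V_0=V_1\boxtimes V_1^*$ and $x=\mathrm{id}\otimes\mathrm{coev}$. Then $F$ commutes with $\Phi(x)$, so $\Phi(f)$ is the partial Frobenius of the leg $V_1$.

Now take $J$ as the spectators and $V_1=V_2=\La$. For each $v=u_j$, we get an action of $\La[\wh G]^{\wh G}$ on $\sH$. These actions commute with each other and with the $F_j$, because they involve disjoint sets of legs. Let $\bS$ be the tensor product of these algebras. Finally, take $J\smallsetminus\{j\}$ as the spectators and $v=u_j$, and apply $\Phi$ to the Cayley--Hamilton identities for $g^{\pm1}$ on $V_{\nu_j}$.
\end{proof}

\subsection{}\label{ss:constant}
We use Drinfeld's lemma in the following form \cite[\S3.2]{Xue20a}. Consider a continuous representation of the absolute Galois group of the function field of $C^J$, equipped with commuting partial Frobenii over the $\phi_j$. If it is finite, or finite-dimensional over $L$, then it factors through $\Pi$.

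\begin{thm*}
The pullback to $\ov\eta^J$ of each cohomology sheaf of $\sH_{\nu,K}$ is a constant sheaf $\ul M$.
\end{thm*}
\begin{proof}
Keep the notation of \ref{ss:ES}. Let $\sG\subseteq\sH$ be a constructible subsheaf, and let $z\in B$. Choose a closed point $u$ of the closure of $z$ in $C^J$ near which the restriction of $\sG$ to this closure is lisse, and apply Lemma \ref{ss:ES} to $u$. For $a\in\bZ^J$, write $F^a\sG\subseteq\sH$ for the image of $(\phi^a)^*\sG$, and put $z_a=\phi^{-a}(z)$. The $z_a$ are Zariski dense in $C^J$, because over an algebraic closure of the residue field of $z$ they form a product of infinite subsets of $C$.

By the lemma, there is a finite sum $\sG'$ of sheaves $F^a\sG$ such that $(F^a\sG)_u\subseteq\bS\sG'_u$ for all $a$. Specialization from $u$ to $z_a$ is surjective on $F^a\sG$. Hence
\begin{equation}\label{eq:star}
(F^a\sG)_{z_a}\subseteq\bS\sG'_{z_a}\qquad\text{for all }a\in\bZ^J.\tag{$*$}
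\end{equation}

Suppose that $\sG$ vanishes generically. Then $\sG'$ vanishes on a dense open, which contains some $z_a$. So \eqref{eq:star} gives $\sG_z=0$. Since $C^J$ is normal, it follows that specialization from any point of $B$ to the generic point is injective on $\sH$.

Now let $\sG$ be arbitrary, and take $z$ generic. The subsheaf $\sM=\sum_a\bS F^a\sG$ is stable under the $F_j^{\pm1}$. By \eqref{eq:star}, its generic stalk $M'$ equals that of $\bS\sG'$, so $M'$ is finitely generated over $\bS$. Specialization maps onto $M'$ from the stalks of $\sM$ on the dense open where $\sG'$ is lisse. The same then holds on the translates of this open, and these cover $B$. Moreover, $M'$ embeds in the product of the $M'/\fm^eM'$, where $\fm$ runs over maximal ideals of $\bS$ and $e\geq1$. Each factor is finite or finite-dimensional over $L$. By Drinfeld's lemma, the monodromy on $M'$ factors through $\Pi$.

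Taking the union over $\sG$, we see that the generic stalk $M$ of $\sH$ is a representation of $\Pi$. By normality, $\sH|_B$ maps to the ind-lisse sheaf defined by $M$. On stalks this map is specialization, so it is an isomorphism.
\end{proof}

\subsection{}\label{ss:descent}
Let $W\subseteq W_\nu$ be a subgroup containing $\Pi$, and let $\mathcal T$ be the topos of $W/\Pi$-equivariant sheaves on the pro-\'etale site of $B$. The scheme $\ov\eta^J$ defines a $W$-torsor in $\mathcal T$, and hence a morphism $b$ from $\mathcal T$ to the topos of condensed $W$-sets. By Proposition \ref{ss:coherent}, we can view $\sH_{\nu,K}$ as a bounded complex on $\mathcal T$. Put $\RR_{\nu,K}=Rb_*\sH_{\nu,K}$.

\begin{prop*}
The functor $b^*$ is fully faithful on $D^b(W,\La)$. The $\RR_{\nu,K}$ form a smooth $G(\bA)$-object of $D^b(W,\La)$, and $b^*\RR_{\nu,K}=\sH_{\nu,K}$.
\end{prop*}
\begin{proof}
After forgetting the action of $W$, the complex $Rb_*\sF$ sends a profinite set $T$ to $R\Ga(\ov\eta^J\times T,\sF)$. We claim that $R\Ga(\ov\eta^J\times T,\ul M)=\ul M(T)$. For finite $M$, this is the K\"unneth formula, as $\ell\nmid q$. It follows for finitely generated $\cO$-modules by taking limits, and in general by taking filtered colimits.

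By d\'evissage, the unit of $(b^*,Rb_*)$ is therefore an isomorphism on $D^b(W,\La)$. By Theorem \ref{ss:constant} and the same d\'evissage, $\RR_{\nu,K}$ lies in $D^b(W,\La)$, and the counit is an isomorphism on $\sH_{\nu,K}$. In particular, the complex underlying $\RR_{\nu,K}$ is $R\Ga_c(\Sht^t_{\nu,K,x},\IC)$ for every geometric point $x$ of $\ov\eta^J$. So the condition on $K'\subseteq K$ is Hochschild--Serre descent.
\end{proof}

The construction is compatible with shrinking $W$ and with enlarging $\wt Q$. On cohomology groups, $W_\nu\cap W_Q^J$ acts as in \cite{Laf18,Xue20b}, up to a character that comes from the normalization of $\IC$. If $J$ is a singleton, then $w$ acts on $\Sht_{\nu,K,\ov\eta}$ by the Galois action composed with the absolute Frobenius $\Frob^{\deg w}$. Absolute Frobenius is canonically the identity on \'etale topoi. So in this case $\RR_{\nu,K}$ is the usual complex of Galois modules, restricted to the Weil group.

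\section{The plectic conjecture}\label{s:plectic}
We return to $G=\mathrm R_{F/Q}H$, and we enlarge $\wt Q$ so that it splits $F$. We place the plectic reflex group inside a group $\Ga_\nu$, and we identify $\Sht_\mu$ with a diagonal fiber of $\Sht_\nu$. This proves Theorem A. We end by describing Frobenius elements.

\subsection{}\label{ss:plecticgroups}
An automorphism of $F\otimes_Q\ov Q=\prod_{\iota\in\Sigma}\ov Q$ permutes the factors and acts on each one. Thus
\[
\Ga^\plec=\{(\gamma_\iota;\pi)\in\Ga_Q\wr\fS_\Sigma\mid\gamma_\iota\circ\iota=\pi(\iota)\text{ for all }\iota\}.
\]
The image of $\gamma\in\Ga_Q$ has all entries equal to $\gamma$. Put $J=I\times\Sigma$, so that $(\Ga^\plec)^I\subseteq\Ga_Q\wr\fS_J$, and define $W^{[\mu]}=\Ga^{[\mu]}\cap(W_Q\wr\fS_J)$.

Let $\nu_{i,\iota}$ be the cocharacter of $G_{\ov Q}=\prod_\iota H_\iota$ that equals $\mu_{i,\iota}$ on the factor $\iota$ and is trivial on the others. An element $(\gamma_\iota;\pi)$ of $\Ga^\plec$ fixes $\mu_i$ if and only if $\gamma_\iota\nu_{i,\iota}=\nu_{i,\pi(\iota)}$ for all $\iota$. Hence $\Ga^{[\mu]}\subseteq\Ga_\nu$ and $W_{\wt Q}^J\subseteq W^{[\mu]}\subseteq W_\nu$.

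\subsection{}\label{ss:fiber}
Write $B_I$ and $B_J$ for the bases attached to $\mu$ and $\nu$. The projection $J\to I$ gives diagonals $\Delta:\ov\eta^I\to\ov\eta^J$, $\Delta:B_I\to B_J$ and $\bR^I\subseteq\bR^J$. They are equivariant for $W_E\to W_\nu$.

\begin{lem*}
For $t\in\bR^I$, we have $\Sht^t_{\nu,K}\times_{B_J}B_I=\Sht^t_{\mu,K}$ and $\Delta^*\IC=\IC$. These identifications are compatible with convolution maps, with $\cK$, and with $W_E$.
\end{lem*}
\begin{proof}
Without the bounds, both stacks classify the same chains, and the three kinds of morphisms agree. The group $\wh G=\prod_\iota\wh H_\iota$ acts on $V_{\nu_{i,\iota}}$ through the factor $\iota$, so $\bigotimes_\iota V_{\nu_{i,\iota}}\cong V_{\mu_i}$. By fusion and \ref{ss:satake}, the complex $\Delta^*\IC$ is isomorphic to the intersection complex of $\Sht^t_{\mu,K}$. Taking supports identifies the perfect stacks.

To normalize the isomorphism, note that the zeroth cohomology sheaf of $\IC$ on $\Sht^t_{\nu,K}$ is the direct image of $\La$ from a dense open. The unit map from $\La$ to this sheaf is an isomorphism wherever the latter has rank one. This trivializes $\Delta^*\IC$ on a dense open of $\Sht^t_{\mu,K}$. All transition maps preserve units, so the resulting isomorphism has the stated compatibilities.
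\end{proof}

\subsection{}\label{ss:proofA}
We can now construct the plectic action.

\begin{proof}[Proof of Theorem A]
We claim that the restriction of $(\RR_{\nu,K})_K$ to $W^{[\mu]}$ is the desired lift. Lemma \ref{ss:fiber} identifies the diagram of pairs for $\mu$ with the base change of a subdiagram of the one for $\nu$. There are no higher coherences to check, by the discreteness in \ref{ss:coherent}. Both posets of facets are contractible. So base change gives $\Delta^*\sH_{\nu,K}=\sH_{\mu,K}$, equivariantly for $W_E$ and functorially in $K$.

Let $b$ be the morphism from \ref{ss:descent} for $\mu$ and $W=W_E$. Since $\Delta:\ov\eta^I\to\ov\eta^J$ is equivariant, Proposition \ref{ss:descent} gives
\[
b^*(\RR_{\nu,K}|_{W_E})=\Delta^*\sH_{\nu,K}=\sH_{\mu,K}=b^*\RR_{\mu,K}.
\]
As $b^*$ is fully faithful, we get $\RR_{\nu,K}|_{W_E}=\RR_{\mu,K}$ functorially in $K$.
\end{proof}

\subsection{}\label{ss:frobenius}
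The following extends \cite[Theorem C]{LH21}. Fix $K$ and a small $U$. Choose places $\ov v_i$ of $\ov Q$ above closed points of $U$. They give a point $u\in C^I(\ov k)\subseteq C^J(\ov k)$. Let $W_u\subseteq W^{[\mu]}$ consist of the elements whose entries $w_{i,\iota}$ fix $\ov v_i$. The stalk $\sH^n_{\nu,K,u}$ is the cohomology of the special fiber of $\Sht_{\mu,K}$ at $u$. The group $W_u$ fixes $u$, so it acts on this stalk through the partial Frobenii and permutations of \ref{ss:diagram}.

\begin{prop*}
For $\La=L$, specialization is a $W_u$-equivariant isomorphism $\sH^n_{\nu,K,u}\to H^n(\RR_{\nu,K})$.
\end{prop*}
\begin{proof}
Form the product over $\ov k$ of the spectra of the valuation rings of the $\ov v_i$, with one factor for each $(i,\iota)$. Let $S$ be its strict henselization at $u$, and let $S'\subseteq S$ be the preimage of $\ov\eta^J$. Both are irreducible, and $W_u$ acts on both. Specialization is restriction of sections from $S$ to $S'$, so it is equivariant. It is bijective because $\sH^n_{\nu,K}$ is ind-lisse on $C^J$ \cite[Theorem 6.0.12]{Xue20b}.
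\end{proof}

\section{Plectic Galois groups}\label{s:galois}
In this section, we prove Theorem B. The arguments apply to any $G$ and $\nu$ as in \S\ref{s:shtukas}, with $\Xi$ cocompact. Condition c) then reads: \emph{for every isotropic $Q$-simple factor of $G^\ad$, at most one $\nu_j$ projects nontrivially to it}. We first reduce the lifting problem to cohomology groups. Next, we treat the case where c) holds by reduction theory. Finally, we treat the case where it fails by means of Eisenstein series.

\subsection{}\label{ss:completion}
Let $W$ be a group with $W_{\wt Q}^J\subseteq W\subseteq W_\nu$. Its closure $\wh W$ in $\Ga_\nu$ is its profinite completion.

\begin{lem*}
The restriction $D^b(\wh W,\La)\to D^b(W,\La)$ is fully faithful. Its essential image consists of the complexes whose cohomology groups are unions of finitely generated $W$-stable $\cO$-submodules.
\end{lem*}
\begin{proof}
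Write $f^*$ for restriction of condensed modules and $Rf_*$ for its right adjoint. Let $\ul M$ be a $\wh W$-module. The quotient stack $\wh W/W$ is isomorphic to $\wh\bZ^J/\bZ^J$, so
\[
(Rf_*f^*\ul M)(T)=R\Ga(\bZ^J,\ul M(\wh\bZ^J\times T)).
\]
For finite $M$, this equals $\varinjlim_nR\Ga(n\bZ^J,\ul M(T))=\ul M(T)$. Taking limits and then filtered colimits gives the same result for all $M$. So the unit is an isomorphism on $D^b(\wh W,\La)$.

The stated condition is necessary because $\wh W$ is compact. If it holds, then the action on each cohomology group extends to $\wh W$, since a finitely generated $\cO$-module has a profinite automorphism group. By d\'evissage, the counit is then an isomorphism on the complex.
\end{proof}

\subsection{}\label{ss:hasse}
Let $G'$ be an adjoint group over $Q$, and let $\theta$ be a Galois orbit of simple roots. Write $\Fl_\theta$ for the $Q$-variety of parabolic subgroups whose Levi factor has the simple roots outside $\theta$. We recall a Hasse principle that goes back to Harder.

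\begin{lem*}
If $\Fl_\theta$ has a $Q_v$-point for every $v$, then $G'$ is isotropic.
\end{lem*}
\begin{proof}
Let $G^*$ be the quasi-split inner form, let $M^*$ be its standard Levi of this type, and let $\xi\in H^1(Q,G^*)$ define $G'$. Then $\Fl_\theta$ has a point over a field if and only if $\xi$ lifts to $M^*$ over that field. Choose local lifts, almost all trivial. For connected reductive $M$, we have the functorial exact sequence
\[
H^1(Q,M)\to\textstyle\bigoplus_vH^1(Q_v,M)\to(\pi_1(M)_{\Ga_Q})_{\mathrm{tors}},
\]
whose first map is injective when $M$ is adjoint \cite{Har75,BK23}. The obstruction to globalizing our lifts is a torsion element in the kernel of $\pi_1(M^*)_{\Ga_Q}\to\pi_1(G^*)_{\Ga_Q}$. This kernel is infinite cyclic, generated by the class of a coroot from $\theta$. So the lifts come from $H^1(Q,M^*)$, and the resulting class maps to $\xi$ by injectivity.
\end{proof}

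\subsection{}\label{ss:bounded}
Let $G'$ be a product of simple factors of $G^\ad$. Choose a faithful representation of $G'$, and extend it to a $G$-stable vector bundle on $X$. Call a set of $G$-bundles over algebraically closed fields \emph{$G'$-bounded} if the Harder--Narasimhan slopes of the associated vector bundles are bounded. This is independent of the choices, as every representation is a subquotient of tensor constructions on a faithful one. For $K\subseteq\prod_vG(\cO_v)$, a $G^\ad$-bounded open substack of $\Sht^t_{\nu,K}$ is quasicompact \cite[\S12]{Laf18}; see also \cite{HK22}.

\begin{prop*}
If $G'$ is anisotropic, then the bundles occurring in geometric points of $\Sht^t_{\nu,K}$ are $G'$-bounded.
\end{prop*}
\begin{proof}
A bundle $\cG$ in a chain over an algebraically closed field $\kappa$ comes with a modification $\varphi:\cG\dashrightarrow{}^\tau\cG$. All constants below are independent of $\kappa$ and $(\cG,\varphi)$.

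For a vector bundle $\cV$ with slopes $\lambda_1\geq\lambda_2\geq\dotsb$, listed with multiplicity, put $\delta(\cV)=\lambda_1-\lambda_2$. If $\delta(\cV)>0$, then the first Harder--Narasimhan step is a line bundle $\cL(\cV)$. Suppose that $\cV(-D)\subseteq\cV'\subseteq\cV(D)$. Then corresponding slopes differ by at most $\deg D$. If also $\delta(\cV)>2\deg D$, then $\cL(\cV)$ and $\cL(\cV')$ agree generically, because $\cL(\cV)(-D)\to\cV'/\cL(\cV')$ must vanish.

For a simple root $\alpha$ of $G'_{\wt Q}$, let $\Fl_\alpha\subseteq\mathbb P(V_\alpha)$ be the anticanonical embedding of the corresponding variety of maximal parabolics. Here $V_\alpha$ is a Weyl module whose highest weight is a multiple of the fundamental weight of $\alpha$. Every other weight is obtained from it by subtracting $\sum_\beta m_\beta\beta$, with $m_\beta\geq0$ and $m_\alpha\geq1$. Extend the $V_\alpha$ to $G$-stable vector bundles on $\wt X$, compatibly with $\Ga$. Twisting by $\cG$ gives vector bundles $\cV_\alpha$ on $\wt X_\kappa$.

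Work on one component of $\wt X_\kappa$. By trivializing $\cG$ on the formal discs at the points outside $U$, we get a bundle under the split form of $G'$. Its associated vector bundles differ from those of $\cG$ by bounded modifications. By \cite[\S2.2]{Har68}, it has a Borel reduction for which the degrees $n_\beta$ of the simple roots are bounded below by a constant. Let $\cL_\alpha\subseteq\cV_\alpha$ be the resulting highest weight line. The description of the weights shows that the slopes of $\cV_\alpha/\cL_\alpha$ are at most $\deg\cL_\alpha-n_\alpha+O(1)$. So there is a constant $c$ such that
\[
\delta(\cV_\alpha)\geq n_\alpha-c,\qquad\text{and}\qquad\cL(\cV_\alpha)=\cL_\alpha\ \text{ whenever }\delta(\cV_\alpha)>c.
\]

If the $n_\beta$ are bounded above, we are done. Otherwise, $\delta(\cV_\alpha)$ is arbitrarily large for some $\alpha$, on some component. Let $\theta$ be the Galois orbit of $\alpha$. The components are permuted cyclically by $\tau$, and $\varphi$ induces bounded modifications $\cV_\alpha\dashrightarrow{}^\tau\cV_\alpha$. So $\delta(\cV_\alpha)$ is large on every component. By $\Ga$-equivariance, the same holds for all $\alpha'\in\theta$.

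On each component, the lines $\cL(\cV_{\alpha'})$ for $\alpha'\in\theta$ therefore come from a single Borel reduction. Hence they define a generic section of the twist of $\Fl_\theta\subseteq\prod_{\alpha'}\mathbb P(V_{\alpha'})$ by $\cG$. These lines are canonical, so the section is $\Ga$-invariant. It descends to a section $P$ over $\kappa(X)$, and $\varphi(P)={}^\tau P$.

Let $v$ be any place of $Q$. The legs are generic, so $\varphi$ is an isomorphism near $v$. By Lang's theorem, $(\cG,\varphi)$ is trivial over $\cO_v\wh\otimes_k\kappa$. Then $P$ gives a $\tau$-invariant point of $\Fl_\theta(Q_v\wh\otimes_k\kappa)$, that is, a $Q_v$-point. This contradicts Lemma \ref{ss:hasse}.
\end{proof}

\subsection{}\label{ss:positive}
We can now prove the positive half of Theorem B.

\begin{prop*}
If c) holds, then $(\RR_{\nu,K})_K$ lifts uniquely to a smooth $G(\bA)$-object of $D^b(\wh W,\La)$. If $G^\ad$ is anisotropic, then $\Sht^t_{\nu,K}$ is quasicompact.
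\end{prop*}
\begin{proof}
By descent in $K$, it suffices to treat $K\subseteq\prod_vG(\cO_v)$. The last claim then follows from Proposition \ref{ss:bounded}. For the first, we may assume that $\La\neq L$.

For each isotropic simple factor of $G^\ad$, choose a representation as in \ref{ss:bounded}. By c), the legs of at most one index $j$ modify the associated vector bundles. So all vector bundles along a chain are $\tau$-twists of one another, and they have the same slopes. Requiring these slopes to be at most $r$ defines an open subdiagram of \ref{ss:diagram} at level $K$. It is stable under $W_\nu$ and under preimage along convolution maps. By Proposition \ref{ss:bounded}, it consists of quasicompact stacks.

The image of its $n$-th cohomology in $\sH^n_{\nu,K}$ is thus an equivariant constructible subsheaf. Its stalk at the generic point of $\ov\eta^J$ is a finitely generated $W_\nu$-stable submodule of $H^n(\RR_{\nu,K})$. These submodules exhaust $H^n(\RR_{\nu,K})$ as $r$ grows, so Lemma \ref{ss:completion} applies.
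\end{proof}

\subsection{}\label{ss:weights}
For the rest of this section, assume that c) fails and that $\sum_j\nu_j$ vanishes in $\pi_1(G)_\Ga$. We use coefficients in $\ov\bQ_\ell$, which we identify with $\mathbb C$. The group $\Ga$ acts on $\wh G$ and preserves a pinning, with torus $\wh T$.

Choose a maximal proper $Q$-parabolic $P$ coming from a factor for which c) fails, and let $M$ be its Levi factor. Write $\rho_M$ and $\rho_P$ for the half sums of the positive roots in $M$ and in the unipotent radical of $P$.

\begin{lem*}
There are weights $\lambda_j$ of $V_{\nu_j}$ such that $\sum_j\lambda_j$ is trivial on $\wh T^\Ga$ and $\langle\lambda_{j_0},\rho_P\rangle\neq0$ for some $j_0$.
\end{lem*}
\begin{proof}
We first claim that a nonzero representation of $\wh G$ on which $Z(\wh G)^\Ga$ acts trivially has nonzero $\wh T^\Ga$-invariants. The group $\wh G^{\Ga,\circ}$ is reductive with maximal torus $\wh T^{\Ga,\circ}$. Its center fixes the sum of the pinned root vectors, so it lies in $Z(\wh G)^\Ga$. Our representation thus factors through the adjoint group of $\wh G^{\Ga,\circ}$, and so it has a zero weight for $\wh T^{\Ga,\circ}$. Finally, $\wh T^\Ga=Z(\wh G)^\Ga\,\wh T^{\Ga,\circ}$, because $(\wh T/Z(\wh G))^\Ga$ is connected. This proves the claim.

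The character group of $Z(\wh G)^\Ga$ is $\pi_1(G)_\Ga$. So the claim applies to $\bigotimes_jV_{\nu_j}$, and it gives weights $\lambda_j$ whose sum is trivial on $\wh T^\Ga$. We are done unless all $\langle\lambda_j,\rho_P\rangle$ vanish, so assume that they do.

The simple coroots outside $M$ form one Galois orbit. They have a common image $\ov\alpha$ in $\pi_1(M)_\Ga$, and $\langle\ov\alpha,\rho_P\rangle>0$. The images of the weights of $V_{\nu_j}$ in $\pi_1(M)_\Ga$ form an unbroken $\ov\alpha$-string. By assumption, this string has more than one element for two indices $j_1$ and $j_2$. The average of $\langle-,\rho_P\rangle$ over the weights is zero, so $\lambda_{j_1}$ and $\lambda_{j_2}$ are interior to their strings. Replace them by weights whose images are shifted by $\ov\alpha$ and $-\ov\alpha$, respectively.

Let $V_j'\subseteq V_{\nu_j}$ be the sum of the weight spaces with the same image as $\lambda_j$ in $\pi_1(M)_\Ga$. Then $\bigotimes_jV'_j$ is a representation of $\wh M$ on which $Z(\wh M)^\Ga$ acts trivially. The claim for $\wh M$ gives the required weights, with $j_0=j_1$.
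\end{proof}

\subsection{}\label{ss:excursion}
Fix $K$, and put $\LG=\wh G\rtimes\Ga$. For a finite set $J'$ and a representation $V$ of $(\LG)^{J'}$, write $\mathsf H(V)$ for the middle cohomology of shtukas with coefficients in $\sF_V$. It has countable dimension. We recall the excursion formalism from \cite[\S\S10--12]{Laf18}, \cite[\S3]{Xue20a} and \cite[\S6]{Xue20b}.\footnote{Outside the cuspidal part, \cite{Xue20a} writes this for split $G$. Given i) and smoothness, which \cite[\S6]{Xue20b} supplies for all $G$, the proofs of ii) and iii) are those of \cite{Laf18}. In iii), the parameter comes from \cite[Proposition 11.7]{Laf18}. It is continuous because $\chi(S)$ is a linear function of $Sh$, which depends continuously on $w$.}
\begin{enumerate}[i)]
\item The group $W_Q^{J'}$ acts on $\mathsf H(V)$, compatibly with fusion. As a vector space, $\mathsf H(V)$ is a functor of the restriction of $V$ to the diagonal $\wh G$. The space $\cA=\mathsf H(\mathbf1)$ has $C_c(G(Q)\backslash G(\bA)/K\Xi)$ as a Hecke direct summand.
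\item For $x\in V^{\wh G}$, $\xi\in(V^*)^{\wh G}$ and $w\in W_Q^{J'}$, we have the excursion operator $S=\mathsf H(\xi)\circ w\circ\mathsf H(x)$ on $\cA$. These operators generate a commutative algebra $\cB$ that contains the Hecke operators at almost all places.
\item Let $\chi$ be a character of $\cB$ that factors through $\cB h$ for some $h\in\cA$. Then there is a continuous, semisimple, almost everywhere unramified parameter $\sigma:W_Q\to\LG$ with $\chi(S)=\langle\xi,\sigma(w)x\rangle$. It matches $\chi$ under the Satake isomorphism at almost all places.
\end{enumerate}

\subsection{}\label{ss:eisenstein}
For real $y>1$, put $s=q^{\pm(\rho_M+y\rho_P)}\in\wh T^\Ga$, where the sign is fixed by the normalization of the Satake isomorphism. As $\rho_M+y\rho_P$ is strictly dominant, every nonzero power of $s$ has centralizer $\wh T$.

\begin{lem*}
For large $y$, there are $\chi$, $h$ and $\sigma$ as in \ref{ss:excursion}.iii) such that $\sigma$ takes values in $\wh T\rtimes\Ga$ and $\sigma(w)=s^{\deg w}$ for all $w\in W_{\wt Q}$.
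\end{lem*}
\begin{proof}
Take a nonzero nonnegative $K$-invariant vector in the normalized induction of $\delta_P^{y/2}$. For large $y$, its Eisenstein series converges to a nonzero function that is invariant under the center. It is a Hecke eigenfunction with Satake parameter $s^{\deg v}\rtimes\Frob_v$ at almost all $v$. Pairing with it shows that $\cA/\fm\cA\neq0$, where $\fm$ is the corresponding ideal of the Hecke algebra. This $\cB$-module has a simple subquotient. The latter is a field extension of $\mathbb C$ of countable dimension, so it gives a character $\chi$. Let $h$ lift a generator, and let $\sigma$ be the parameter.

Compose $\sigma|_{W_{\wt Q}}$ and $w\mapsto s^{\deg w}$ with any representation of $\wh G$. The resulting semisimple representations have the same Frobenius traces, so they are isomorphic by Chebotarev's theorem. Hence $\sigma|_{W_{\wt Q}}$ factors through the degree. It sends a generator to a semisimple element that has the same traces as the corresponding power of $s$. After conjugation, we get $\sigma(w)=s^{\deg w}$ on $W_{\wt Q}$. Conjugation in $W_Q$ preserves degrees, so $\sigma(W_Q)$ centralizes a nonzero power of $s$. Thus it lies in $\wh T\rtimes\Ga$.
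\end{proof}

\subsection{}\label{ss:negative}
We now transport these eigenvalues into the cohomology of $\Sht_\nu$.

\begin{prop*}
For every $K$, some element of $W_{\wt Q}^J$ does not act locally finitely on the middle cohomology of $\RR_{\nu,K}$.
\end{prop*}
\begin{proof}
Let $V=\boxtimes_j\Ind_{\wh G}^{\LG}V_{\nu_j}$. Then $\mathsf H(V)$ is the direct sum of the middle cohomology groups for the $\Ga^J$-translates of $\nu$, and $W_Q^J$ permutes the summands transitively. As $W_{\wt Q}^J$ is normal, it suffices to prove the claim for $\mathsf H(V)$. Take $\lambda_j$ and $j_0$ from Lemma \ref{ss:weights}. Choose $w_0\in W_{\wt Q}$ of nonzero degree, and let $\gamma\in W_{\wt Q}^J$ be $w_0$ in position $j_0$ and $1$ elsewhere. Choose a vector $e\in V$ of weight $(\lambda_j)$ and a vector $e^*\in V^*$ of the opposite weight with $\langle e^*,e\rangle=1$.

Take $\chi$, $h$ and $\sigma$ from Lemma \ref{ss:eisenstein}. Let $\mathbf w\in W_Q^n$ consist of $w_0$ and lifts of all elements of $\Ga$. The tuple $\sigma(\mathbf w)\in(\LG)^n$ has centralizer $\wh T^\Ga$ in $\wh G$. Its entries generate a subgroup with reductive Zariski closure, so its conjugation orbit is closed by Richardson's theorem. The vector $e$ is fixed by $\wh T^\Ga$, and $\wh G$ is linearly reductive. Hence some $\wh G$-equivariant morphism $(\LG)^n\to V$ sends $\sigma(\mathbf w)$ to $e$.

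View this morphism as an invariant vector $x\in R\otimes V$, where $R$ is a finite-dimensional $(\LG)^{2n}$-stable space of functions on $(\LG)^n$. Write $\epsilon$ for evaluation at $1$, and normalize the action so that $\epsilon((g,1)f)=f(g)$. In the same way, $e^*$ gives $x^*\in R'\otimes V^*$. Define
\begin{align*}
a&=\mathsf H(\epsilon\otimes1)\circ(\mathbf w,1)\circ\mathsf H(x):\cA\to\mathsf H(V),\\
a^*&=\mathsf H(\epsilon\otimes\mathrm{ev})\circ(\mathbf w,1)\circ\mathsf H(x^*\otimes1):\mathsf H(V)\to\cA,
\end{align*}
where $(\mathbf w,1)$ acts on the legs of $R$ and $R'$, respectively. Operators on disjoint sets of legs commute. So $a^*\gamma^ma$ is an excursion operator for $R'\boxtimes V^*\boxtimes R\boxtimes V$, and
\[
\chi(a^*\gamma^ma)=\langle e^*,\sigma(\gamma)^me\rangle=z^m,\qquad\text{where }z=\lambda_{j_0}(s)^{\deg w_0}.
\]

Suppose that $\gamma$ acts locally finitely, and let $p$ be its minimal polynomial on $a(h)$. Then $a^*p(\gamma)a$ kills $h$, so $p(z)=0$. Thus $z$ is an eigenvalue of $\gamma$ on $\mathsf H(V)$, and there are only countably many of those. But $\langle\lambda_{j_0},\rho_P\rangle\neq0$, so $z$ takes uncountably many values as $y$ varies. This is a contradiction.
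\end{proof}

\begin{proof}[Proof of Theorem B]
Take $\nu$ as in \ref{ss:plecticgroups} and $W=W^{[\mu]}$. The $Q$-simple factors of $G^\ad$ are the Weil restrictions of the $F$-simple factors of $H^\ad$, and Weil restriction preserves isotropy. So the two forms of c) agree. Now a) implies b) by compactness, and b) implies c) by Proposition \ref{ss:negative}. The remaining claims follow from Proposition \ref{ss:positive} and Lemma \ref{ss:fiber}.
\end{proof}

\section{A counterexample}\label{s:counter}
In this section, we prove Theorem C. We construct a curve carrying two dihedral cusp forms that are congruent to one Eisenstein family. We then compute the corresponding quotients of cohomology, and we compare the actions that $\Ga^\plec$ would induce on them. Throughout, $\ell\nmid q(q^4-1)$, so $\ell$ is odd. We take $L$ to contain $q^{1/2}$, $i=\sqrt{-1}$, and a primitive $\ell$-th root of unity $\zeta$.

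\subsection{}\label{ss:curve}
Let $D=(\bZ/\ell)^2\rtimes\bZ/4$, where a generator $d$ of $\bZ/4$ acts by $-1$. Let the generator $\phi$ of $\wh\bZ=\Gal(\ov k/k)$ act on $D$ by fixing $d$ and sending $(a_1,a_2)$ to $(a_1,-a_2)$. Let it act diagonally on $D\wr\fS_2$.

Every continuous extension of $\Gal(\ov k/k)$ by a finite group is the fundamental group of a smooth projective geometrically connected surface over $k$ \cite{Run18}. By taking a smooth ample curve in such a surface \cite{Poo04}, we get a curve $X$ with a surjection
\[
\pi_1(X)\to(D\wr\fS_2)\rtimes\wh\bZ
\]
that is compatible with degrees. Let $Y\to X$ be the \'etale double cover given by $D^2\rtimes\wh\bZ$, and let $F/Q$ be the extension of function fields. Choose $c\in W_Q$ that maps to the transposition in $\fS_2$. For a representation $\rho$ of $W_F$, put $\rho^c(w)=\rho(cwc^{-1})$.

Put $\omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $m=1,2$, define $\sigma_m:D\rtimes\wh\bZ\to\mathrm{SL}_2(\cO)$ by
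\[
\sigma_m(a_1,a_2)=\diag(\zeta^{a_m},\zeta^{-a_m}),\quad\sigma_m(d)=\omega,\quad\sigma_1(\phi)=1,\quad\sigma_2(\phi)=\omega.
\]
Let $\chi$ be the character of order $4$ with $\chi(d)=i$ and $\chi(\phi)=1$. We view these as representations of $\pi_1(Y)$ through the first copy of $D$, so that $\sigma_m^c$ and $\chi^c$ use the second copy. For a variable $z$, put
\[
\chi_z=\chi\cdot z^{\deg},\qquad\sigma_0=\chi_z\oplus\chi_z^{-1}:W_F\to\mathrm{SL}_2(\cO[z^{\pm1}]).
\]
The following properties are immediate.
\begin{enumerate}[i)]
\item For $m=1,2$, the representation $\sigma_m\otimes\sigma_m^c$ is absolutely irreducible.
\item The semisimplified reductions of $\sigma_1$ and $\sigma_2$ are the reductions of $\sigma_0$ at $z=1$ and $z=i$, respectively.
\item The characters $\chi$ and $\chi/\chi^c$ have order $4$ on $\pi_1(Y_{\ov k})$, also after reduction.
\end{enumerate}

\subsection{}\label{ss:module}
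Take $H$, $K$ and $\mu$ as in Theorem C. The degrees of the places of $Q$ are coprime, so $\ell\nmid q_v^4-1$ for some $v$. Hence $K$ is neat. Put $M=H^2_c(\Sht_{\mu,K,\ov Q},\cO(1))$. Write $\bT=\cO[T_v]_v$ for the Hecke algebra, where $v$ now runs over places of $F$, and $T_v$ corresponds to the trace of the standard representation $\St$ of $\mathrm{SL}_2$.

A $G$-bundle on $X$ is an $H$-bundle on $Y$. So $\Sht_{\mu,K,\ov Q}$ is the fiber of the space of $H$-shtukas on $Y$ with two legs over the point $(1,c):\ov\eta\to\ov\eta^2$. By Theorem \ref{ss:constant} for $H$ over $F$, we can move this point to the diagonal. This identifies $M$ with $\mathsf H(\St\boxtimes\St)=\mathsf H(\St\otimes\St)$, where we now form $\mathsf H$ for $H$ and with coefficients in $\cO$. We use the following facts.
\begin{enumerate}[i)]
\item The group $W_F\wr\fS_2$ acts $\bT$-linearly on $M$. We call this the \emph{canonical action}. The Galois action of $w\in W_F$ is the canonical action of $(w,cwc^{-1})$.
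\item The transposition acts through the flip of $\St\otimes\St$. Its $(-1)$-eigenspace is the direct summand $\cA=\mathsf H(\wedge^2\St)=C_c(H(F)\backslash H(\bA_F)/K,\cO)$.
\item The $\bT$-module $M$ is finitely generated \cite[\S5]{Xue20c}.
\item The canonical action on $M[1/\ell]$ is unramified, and a Frobenius element $\gamma$ at $v$ in either copy of $W_F$ satisfies $\gamma+\gamma^{-1}=T_v$. This is the Eichler--Shimura relation \cite[Propositions 6.2 and 7.1]{Laf18}, combined with smoothness \cite{Xue20b}.
\end{enumerate}
Put $L_0=L(z)$ and $L_1=L_2=L$. For $m=0,1,2$, the Frobenius traces of $\sigma_m$ define a homomorphism $\bT\to L_m$. Write $M_m=M\otimes_\bT L_m$ and $\cA_m=\cA\otimes_\bT L_m$.

\subsection{}\label{ss:multone}
For $m=1,2$, let $\fm_m\subseteq\bT$ be the maximal ideal given by the reduction of $\sigma_m$. By \ref{ss:curve}.ii), it contains the kernels of both $\bT\to L_0$ and $\bT\to L_m$.

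\begin{lem*}
The spaces $\cA_0$, $\cA_m$ and $\cA/\fm_m\cA$ are one-dimensional. The kernels of $\cA\to\cA_0$ and $\cA\to\cA_m$ lie in $\fm_m\cA$.
\end{lem*}
\begin{proof}
The representation $\sigma_m$ is induced from a character, so it corresponds to an unramified cusp form \cite[\S12]{JL70}. Thus $\cA_m\neq0$. Eisenstein series give eigenfunctions for infinitely many values of $z$, and $\cA$ is finitely generated over $\bT$. Thus $\cA_0\neq0$.

The dual of $\cA/\fm_m\cA$ over $\ov\bF_\ell$ is a space of unramified eigenfunctions. Fourier expansion works over $\ov\bF_\ell$ because $\ell\nmid q$, and the Hecke eigenvalues determine an unramified Whittaker function up to a scalar. If our space had dimension at least two, then some nonzero eigenfunction would have zero Whittaker function. It would be left invariant under $H(F)$ and the adelic unipotent group, hence under $\mathrm{SL}_2(\bA_F)$. Its eigenvalues would then be $\varepsilon(v)(q_v^{1/2}+q_v^{-1/2})$ for a character $\varepsilon$ with $\varepsilon^2=1$. By Chebotarev's theorem, this contradicts \ref{ss:curve}.iii).

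By Nakayama's lemma, the localization of $\cA$ at $\fm_m$ is therefore cyclic. It is nonzero, and any element outside $\fm_m\cA$ generates it. Such an element also spans $\cA_0$ and $\cA_m$. All claims follow.
\end{proof}

\subsection{}\label{ss:quotients}
Next, we determine the $M_m$ by an argument in the style of \cite{BLR91}.

\begin{lem*}
For the Galois action of $W_F$, we have $M_0\cong\chi/\chi^c\oplus\chi^c/\chi$, and $M_m\cong\sigma_m\otimes\sigma_m^c$ for $m=1,2$.
\end{lem*}
\begin{proof}
Consider the canonical action of either copy of $W_F$ on $M_m$. We claim that $\gamma+\gamma^{-1}=\tr\sigma_m(\gamma)$ for all $\gamma$. For $m=1,2$, Frobenius elements have unit eigenvalues by \ref{ss:module}.iv). So the action extends to $\pi_1(Y)$, and Chebotarev's theorem gives the claim. The same argument applies after specializing $z$ to any element of $\cO^\times$. By finite generation, this gives the claim for $m=0$.

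Write $x\mapsto\ov x$ for the antipode of the group algebra. On $M_m$ we get $x+\ov x=\tr\sigma_m(x)$. Applying this to $x\ov x$ gives $x\ov x=\det\sigma_m(x)$. So every element of the ideal $\ker\sigma_m$ acts with square zero. Hence, over an algebraic closure, each irreducible constituent of $M_m$ is a constituent of $\sigma_m$.

For $m=1,2$, each constituent under $W_F\wr\fS_2$ is thus an extension of $\sigma_m\boxtimes\sigma_m$ to this group. For $m=0$, the constituents under $W_F^2$ have the form $\chi_z^{\pm1}\boxtimes\chi_z^{\pm1}$. The Galois action on $M$ is locally finite, because $\Sht_{\mu,K}$ is a union of quasicompact opens defined over $Q$. So its eigenvalues on $M_0$ are algebraic over $L$, which forces the two signs to be opposite. Thus each constituent of $M_0$ under $W_F\wr\fS_2$ is induced from $\chi_z\boxtimes\chi_z^{-1}$.

In all cases, the transposition has eigenvalue $-1$ on every constituent. Its $(-1)$-eigenspace is the line $\cA_m$, so there is exactly one constituent. Now apply \ref{ss:module}.i).
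\end{proof}

\subsection{}
We can now finish the argument.

\begin{proof}[Proof of Theorem C]
Suppose that the Galois action extends to $\Ga^\plec$ and commutes with $\bT$. The cyclotomic character extends to $\Ga^\plec$ by $(\gamma_1,\gamma_2;\pi)\mapsto(q^{1/2})^{\deg\gamma_1+\deg\gamma_2}$. So we get such an action on $M$, and hence on each $M_m$. From now on we use only this action. Conjugation by $(1,c)$ identifies $\Ga^\plec$ with $\Ga_F\wr\fS_2$, and $w\in\Ga_F$ becomes $(w,cwc^{-1})$.

First consider $M_0$. The characters $(\chi/\chi^c)^{\pm1}$ are distinct and are exchanged by $c$, so $\Ga^\plec$ acts absolutely irreducibly. An absolutely irreducible representation of $\Ga_F^2$ that extends to $\Ga_F\wr\fS_2$ has the form $\rho\boxtimes\rho$, so its dimension is a square. Therefore $\Ga_F^2$ acts on $M_0$ by
\[
(\psi_1\boxtimes\psi_2)\oplus(\psi_2\boxtimes\psi_1)
\]
for some characters $\psi_1$ and $\psi_2$. The two lines are the eigenlines of $W_F$, so these characters take values in $L(z)^\times$. Now $L(z)^\times/\cO^\times$ is free abelian. A profinite group has no nonzero abstract homomorphism to $\bZ$, because $\wh\bZ$ has none. Hence $\psi_1$ and $\psi_2$ take values in $\cO^\times$. Their reductions $\ov\psi_1$ and $\ov\psi_2$ are distinct, since the ratio of $\psi_1\psi_2^c$ and $\psi_2\psi_1^c$ is $(\chi/\chi^c)^2$.

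Now let $m\in\{1,2\}$. By Lemma \ref{ss:quotients} and \ref{ss:curve}.i), the group $\Ga_F^2$ acts on $M_m\otimes_L\ov L$ by $\rho_m\boxtimes\rho_m$, where $\rho_m$ has dimension two and
\[
\rho_m\otimes\rho_m^c\cong\sigma_m\otimes\sigma_m^c\quad\text{on }W_F.
\]
The image of $M$ in $M_m$ is a stable lattice, so $\rho_m$ has a semisimplified reduction $\ov\rho_m$.

Let $N$ be the quotient of $M$ by the kernels of $M\to M_0$ and $M\to M_m$ and by the maximal ideal of $\cO$. It is a representation of $\Ga_F^2$. By Lemma \ref{ss:multone}, the surjection $M\to\cA\to\cA/\fm_m\cA$ factors through $N$, so $N\neq0$. As $N$ is a quotient of the lattice in $M_m$, its constituents occur in $\ov\rho_m\boxtimes\ov\rho_m$. As $N$ is a quotient of a submodule of $M_0$, each constituent is $\ov\psi_1\boxtimes\ov\psi_2$ or $\ov\psi_2\boxtimes\ov\psi_1$. Therefore $\ov\rho_m=\ov\psi_1\oplus\ov\psi_2$, which is independent of $m$.

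It follows that $\sigma_1\otimes\sigma_1^c$ and $\sigma_2\otimes\sigma_2^c$ have congruent traces. On a lift of $\phi$ to $W_F$, these traces are $4$ and $(\tr\omega)^2=0$. This is impossible because $\ell$ is odd.
\end{proof}

\end{document}
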